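\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gys}{Gys}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\et}{\text{\'et}}
\newcommand{\sett}{\text{s\'et}}

\begin{document}

\title{Tame purity via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
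\keywords{Tame cohomology, purity, logarithmic de Rham--Witt sheaves, adic spaces}

\begin{abstract}
Consider a closed immersion $i:Z\to X$ of regular schemes of characteristic $p$,
of pure codimension $r$. Assuming resolution of singularities, Koubaa showed that
the logarithmic de Rham--Witt sheaves satisfy
\[
Ri^!\nu_{X,m}(n)\cong\nu_{Z,m}(n-r)[-r]
\]
in the tame topology. We give a short proof that needs no resolution. It is an
induction on the dimension, based on the fact that the projective line over a
strongly henselian base has $p$-cohomological dimension at most one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Purity with invertible coefficients}
By a \emph{regular pair} $(X,Z)$ of codimension $r$ we mean a closed immersion
$i:Z\to X$ of regular schemes whose codimension is $r$ everywhere. For $l$
invertible on $X$, Gabber's purity theorem \cite{Fuj} gives
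$Ri^!\Z/l(n)\cong\Z/l(n-r)[-2r]$ on the \'etale site.

\subsection{\'Etale semi-purity for the logarithmic de Rham--Witt sheaves}
In characteristic $p$, the twists of $\Z/p^m$ are provided by the logarithmic de
Rham--Witt sheaves $\nu_m(n)$. For smooth pairs over a perfect field, Milne
\cite{Mil} and Gros \cite{Gro} showed that the \'etale complex $Ri^!\nu_{X,m}(n)$
lives in degrees $r$ and $r+1$, with $\nu_{Z,m}(n-r)$ in degree $r$. Wild
ramification contributes to degree $r+1$. For instance, the cover $y^p-y=1/T$
defines a nonzero section of $R^2i^!\Z/p$ at the origin of the affine line.

\subsection{Tame purity in positive characteristic}
Wild covers are excluded from the tame site $(X/S)_t$ of H\"ubner and Schmidt
\cite{HS}, and from H\"ubner's tame and strongly \'etale sites of the adic space
$\Spa(X,S)$ \cite{Hub21}. On these sites the extra term disappears.

\begin{theorem}\label{main}
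Let $S$ be an $\F_p$-scheme and $(X,Z)$ a regular pair of codimension $r$ over $S$.
For all $m,n\ge0$ there is a canonical isomorphism
\[
\Gys:\nu_{Z,m}(n-r)[-r]\xrightarrow{\ \sim\ }Ri^!\nu_{X,m}(n)
\]
\begin{enumerate}
\item[(a)] in $D(\Spa(Z,S)_t)$ and in $D(\Spa(Z,S)_\sett)$, for every $S$;
\item[(b)] in $D((Z/S)_t)$, if $S$ is quasi-compact and separated.
\end{enumerate}
\end{theorem}

\begin{remark}
For a smooth pair over a perfect field $k$ and $S=\Spec k$, this is the main theorem
of Koubaa \cite[Theorem 1.3]{Kou}, without its hypotheses on resolution and embedded
resolution of singularities. His extension to regular pairs
\cite[Corollary 1.5]{Kou} is proved in the form (a), again assuming resolution. It
is stated in the form (b), with no condition on $S$. Some condition is necessary
there: Example~\ref{counter} shows that (b) fails over a non-separated base. We do
not treat $(Z/S)_t$ for bases that are not quasi-compact. The appendix is needed
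only for (b) with $S$ not affine.
\end{remark}

\begin{proof}[Sketch of the proof]
The essential case is that of a divisor $Z=V(f)$. If $j$ is the inclusion of its
complement, we must show that $R^qj_*\nu_m(n)=0$ for $q>0$. Popescu's theorem
reduces this to the smooth case, where we use induction on the dimension of the
local ring.
\begin{enumerate}
\item In dimension one, a strongly henselian adic space stays strongly henselian
when $Z$ is removed. So there is no higher cohomology.
\item In higher dimension, we view the point as the origin of $\PP^1_B$, where the
local ring $B$ contains $f$ and has smaller dimension. By induction, a germ of
$R^qj_*\nu_m(n)$ at the origin extends by zero to a global section.
\item The projective line has $p$-cohomological dimension at most one
(Proposition~\ref{cd}). Hence this section comes from a cohomology class on
$\PP^1_{B[1/f]}$.
\item The same bound gives the projective bundle formula for $\PP^1$
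(Proposition~\ref{pbf}). By induction, our class is then a multiple of
$c_1(\mO(1))$, so it vanishes near the origin.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Earlier work}
H\"ubner proved the case $n=0$ assuming resolution \cite[Corollary 14.5]{Hub21}.
Curves are treated in \cite{Hub23} and \cite{Lud}. Koubaa's proof resolves
$\nu_1(n)$ by sheaves of bounded differential forms, compares these with logarithmic
forms on good compactifications, and uses the invariance of their cohomology under
blow-ups. None of these steps occurs below, and all $m$ are handled at once.

Several of our ideas are borrowed. The use of $\PP^1$ to kill classes locally goes
back to Gabber's work on Gersten's conjecture \cite{Gab}; see also \cite{CHK}.
Strongly \'etale or tame cohomology is computed on a limit of models in \cite{Hub25}
and \cite{MRS}, building on \cite{Tem}; we prove directly the case we need. The
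reduction by Popescu's theorem follows \cite{Shi} and \cite{Kou}, and the local
formula for the Gysin map is the classical one, as in \cite{Gro}.

\section{Logarithmic de Rham--Witt sheaves}

All schemes are $\F_p$-schemes, and $p$-torsion means killed by a power of $p$. Fix
$m$ and write $\nu(n)=\nu_m(n)$. This is the \'etale subsheaf of $W_m\Omega^n$
generated by the \emph{symbols} $\dlog[a_1]\cdots\dlog[a_n]$, where the $a_s$ are
units. It is zero for $n<0$. Its sections commute with filtered colimits of rings.

\begin{lemma}\label{popescu}
Let $(A,\mm)$ be a regular local ring and $f\in\mm\setminus\mm^2$. Then $A$ is a
filtered colimit of smooth $\F_p[T]$-algebras, where $T\mapsto f$.
\end{lemma}

\begin{proof}
By Popescu's theorem \cite[Tag 07GC]{Stacks}, it suffices to show that
$\F_p[T]_{(T)}\to A$ is flat with geometrically regular fibres. It is flat because
$A$ has no $f$-torsion. The closed fibre $A/f$ is regular over a perfect field. The
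generic fibre is geometrically regular because $A[y]/(y^{p^e}-f)$ is a regular local
ring for every $e$.
\end{proof}

Let $h\in H^1(\PP^1,\nu(1))$ be the class of the \v Cech cocycle $\dlog[T]$ for the
standard affine cover. It makes sense in every topology we use, and it vanishes on
$\A^1$. We need three classical facts about \'etale sheaves.

\begin{proposition}\label{etale}
Let $X$ be a regular scheme.
\begin{enumerate}
\item Sections of $\nu_X(n)$ are Zariski-locally sums of symbols.
\item Let $i:Z\to X$ be a regular divisor with complement $j:U\to X$. There is an
exact sequence
\begin{equation}\label{residue}
0\to\nu_X(n)\to j_*\nu_U(n)\xrightarrow{\partial}i_*\nu_Z(n-1)\to0
\end{equation}
with $\partial(\dlog[f]\cdot\omega)=\omega|_Z$ for every local equation $f$ of $Z$
and every section $\omega$ of $\nu_X(n-1)$.
\item If $X$ is affine, pullback and cup product with $h$ give
\[
H^q_\et(\PP^1_X,\nu(n))\cong H^q_\et(X,\nu(n))\oplus H^{q-1}_\et(X,\nu(n-1)).
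\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem 1.2]{Mor}. For schemes smooth over $\F_p$, part (2) is
\cite[II, \S3.4 and Th\'eor\`eme 3.5.8]{Gro} and part (3) is
\cite[I, Th\'eor\`eme 2.1.11]{Gro}. Popescu's theorem extends (3) to regular rings.

Part (2) says that $\nu_X(n)\to j_*\nu_U(n)$ is injective and that
$\omega|_Z\mapsto\dlog[f]\cdot\omega$ is a well-defined isomorphism onto the
cokernel. This rule is unchanged if $f$ is multiplied by a unit, so (2) can be
checked on strictly henselian local rings. By Lemma~\ref{popescu}, these are filtered
colimits of strictly henselian local rings of smooth pairs.
\end{proof}

Units lift along surjections of local rings. Hence, by (1), the restriction maps
$\nu_X(n)\to i_*\nu_Z(n)$ of a regular pair are Zariski-locally surjective, and so is
$\partial$. Therefore \eqref{residue} is exact on each of the sites introduced next.

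\section{Sites of discretely ringed adic spaces}

\subsection{The three sites}
Let $X$ be an $S$-scheme. An \emph{$S$-valuation} on $X$ is a valuation $v$ on a
residue field $k(x)$ such that $\Spec k(x)\to S$ extends to $\Spec\mO_v$. The site
$(X/S)_t$ consists of the \'etale $X$-schemes, and a family is a covering if every
$S$-valuation has a tamely ramified lift to one of its members.

The points of the adic space $\Spa(X,S)$ are the $S$-valuations $(x,v)$ together with
a choice of $\Spec\mO_v\to S$. We call $x$ the \emph{support} of the point. The sites
$\Spa(X,S)_t$ and $\Spa(X,S)_\sett$ consist of the \'etale maps whose extensions of
valued residue fields are tame, respectively unramified. Their coverings are the
surjective families. An \'etale sheaf $F$ on $X$ defines a sheaf on all three sites,
with value $F(R)$ on an affinoid $\Spa(R,R^+)$.

\emph{Unless another topology is indicated, adic spaces carry the strongly \'etale
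topology.}

\subsection{Local pairs}
A \emph{local pair} $(A,A^+)$ consists of a local ring $A$, with residue field $K$,
and the preimage $A^+\subset A$ of a valuation ring $V$ of $K$. It is \emph{strongly
henselian} if $A^+$ is strictly henselian. Equivalently, $A$ is henselian and $V$ is
strictly henselian. The \emph{strong henselization} of a local pair is the strongly
henselian pair
\[
\bigl(A\otimes_{A^+}(A^+)^{\mathrm{sh}},\,(A^+)^{\mathrm{sh}}\bigr),
\]
whose valuation ring is $V^{\mathrm{sh}}$. Passing further to the maximal tame
extension of the residue field gives the \emph{tame henselization}, which is again
strongly henselian. In both cases the new local ring is ind-\'etale over $A$. So it
is regular of the same dimension if $A$ is regular.

A point $(x,v)$ of $\Spa(X,S)$ determines a local pair with ring $\mO_{X,x}$. The
strong and tame henselizations of these pairs give conservative families of stalks
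for the two adic sites. See \cite[\S6]{Hub21} and \cite[\S10]{HS}.

\subsection{Foundational results}
We quote the following general properties of these sites.

\begin{proposition}\label{found}\leavevmode
\begin{enumerate}
\item \cite[\S6]{Hub21} If $(A,A^+)$ is strongly henselian, every strongly \'etale
covering of $\Spa(A,A^+)$ splits. Thus higher cohomology vanishes, and global
sections agree with the stalk at the closed point.
\item \cite[Corollary 5.4]{Hub21}, \cite[\S4]{HS} Let $X\to S$ be a cofiltered limit,
along affine transition maps, of morphisms $X_\lambda\to S_\lambda$ of qcqs schemes.
Let $(F_\lambda)$ be a direct system of sheaves and $F$ the colimit of their
pullbacks. On each of the three sites, the cohomology of $F$ is the colimit of the
cohomologies of the $F_\lambda$.
\item \cite[Proposition 8.5]{Hub21} A $p$-torsion sheaf on $\Spa(X,S)_t$ has the same
tame and strongly \'etale cohomology.
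\item \cite[Lemma 8.3]{Hub21} An \'etale sheaf $F$ on $X$ has the same \'etale
cohomology on $X$ and on $\Spa(X,S)$. By the Leray spectral sequence,
$H^q(\Spa(X,S),F)\to H^q_\et(X,F)$ is therefore bijective for $q=0$ and injective for
$q=1$.
\item \cite[Theorem 14.8]{HS} Let $X$ and $S$ be affine, and let
$u:\Spa(X,S)_t\to(X/S)_t$ be the natural morphism. Then
$H^q_t(X/S,G)\cong H^q(\Spa(X,S)_t,u^*G)$ for every abelian sheaf $G$.
\end{enumerate}
\end{proposition}

We call (2) \emph{continuity}. Let $g:W\to X$ be qcqs, and let $z\in\Spa(X,S)$ have
strong henselization $(A,A^+)$. Continuity gives
\begin{equation}\label{stalk}
(R^qg_*F)_z=H^q(\Spa(W\times_X\Spec A,A^+),F),
\end{equation}
and likewise for the tame sites. As usual, for a closed immersion $i$ with open
complement $j$, the functor $i_*$ identifies sheaves on the subspace with sheaves
supported on it, and there is a triangle $i_*Ri^!F\to F\to Rj_*j^*F$.

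\section{Cohomology of the projective line}

\subsection{Cohomological dimension}

\begin{proposition}\label{cd}
Let $(R,R^+)$ be strongly henselian, with $R$ a domain, and let
$\mP=\Spa(\PP^1_R,R^+)$. Then $H^q(\mP,F)=0$ for every $p$-torsion sheaf $F$ and all
$q\ge2$.
\end{proposition}

\begin{proof}
Let $\mm$ be the maximal ideal of $R$. Put $K=R/\mm$, $V=R^+/\mm$ and
$\Sigma=R^+\setminus\mm$, so that $R=R^+[\Sigma^{-1}]$. A \emph{model} is an integral
scheme $Y$ with a proper map to $\PP^1_{R^+}$ that becomes an isomorphism when
$\Sigma$ is inverted. The models form a cofiltered system. The blow-up of a model in
a finite type ideal containing an element of $\Sigma$ is again a model.

By the valuative criterion, $\mP=\Spa(\PP^1_R,Y)$. So
$Y'\mapsto\Spa(Y'\otimes_{R^+}R,Y')$ defines a morphism of sites
$c_Y:\mP_\sett\to Y_\et$. We take the colimit over $Y$ of the spectral sequences
\[
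H^a_\et(Y,R^bc_{Y*}F)\Longrightarrow H^{a+b}(\mP,F)
\]
and show that only terms with $a\le1$ and $b=0$ remain.

\smallskip\noindent
\textbf{Step 1: The terms with $a\ge2$ vanish.}
Let $\Spec C\subset Y$ be open. Since $\mm$ is divisible by every element of $\Sigma$,
we have $\mm C=\mm C[\Sigma^{-1}]$. Hence $C/\mm C$ embeds in
$C[\Sigma^{-1}]/\mm C[\Sigma^{-1}]$, the ring of an open subscheme of $\PP^1_K$. Any
two elements of $C/\mm C$ therefore satisfy a nonzero polynomial relation over $K$.
After scaling, its coefficients lie in $V$ and one of them is $1$. The relation then
stays nonzero over the residue field of $V$. So the closed fibre of $Y$ has dimension
at most one.

By proper base change \cite[Tag 095T]{Stacks}, a torsion sheaf has the same cohomology
on $Y$ and on this fibre. Finally, a scheme of finite type and dimension at most one
over a separably closed field of characteristic $p$ has $p$-cohomological dimension at
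most one \cite[X, Corollaire 5.2]{SGA4}.

\smallskip\noindent
\textbf{Step 2: The local rings of the limit.}
Let $(y_Y)$ be a compatible system of points of the models. Put
$E^+=\colim_Y\mO_{Y,y_Y}$ and $E=E^+[\Sigma^{-1}]$. We claim that $(E,E^+)$ is a local
pair.

Let $e=a/s$ with $a\in E^+$ and $s\in\Sigma$. The ideal $(a,s)$ comes from a finite
type ideal containing $s$ on some model. Blowing this up, we see that $(a,s)E^+$ is
principal. As $E^+$ is local, it is generated by $a$ or by $s$. Thus every
$e\in E\setminus E^+$ has an inverse in $E^+$. It follows that $e$ or $1-e$ is a unit
of $E$ for each $e\in E$, so $E$ is local. It also follows that the maximal ideal of
$E$ lies in $E^+$, and that the image of $E^+$ in the residue field is a valuation
ring of that field. This proves the claim.

\smallskip\noindent
\textbf{Step 3: The terms with $b>0$ vanish in the colimit.}
Cohomology on $Y$ commutes with filtered colimits. So a class in
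$H^a_\et(Y,R^bc_{Y*}F)$ comes from a subsheaf generated by finitely many sections over
affine \'etale $Y$-schemes. It suffices to show that such a section $\sigma$, defined
over $Y'$, becomes zero over $Y'\times_YY_1$ for some model $Y_1\to Y$.

Suppose not. Then the supports of the images of $\sigma$ form a cofiltered system of
nonempty spectral spaces, whose limit is nonempty \cite[Tag 0A2W]{Stacks}. Choose
compatible geometric points in these supports. The colimit of the stalks of the
sheaves $R^bc_{Y_1*}F$ at these points contains the nonzero germ of $\sigma$. By
continuity, this colimit is $H^b(\Spa(D,D^+),F)$, where $(D,D^+)$ is the strong
henselization of a local pair as in Step~2. This group is zero by
Proposition~\ref{found}(1), a contradiction.
\end{proof}

\subsection{The projective bundle formula}

\begin{proposition}\label{pbf}
Let $W$ be a regular $S$-scheme and $\pi:\Spa(\PP^1_W,S)\to\Spa(W,S)$ the projection.
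Pullback and cup product with $h$ give an isomorphism
\[
\nu(n)\oplus\nu(n-1)[-1]\xrightarrow{\ \sim\ }R\pi_*\nu(n).
\]
\end{proposition}

\begin{proof}
By \eqref{stalk}, we must compute $H^q(\mP,\nu(n))$ for $\mP=\Spa(\PP^1_R,R^+)$, where
$(R,R^+)$ is strongly henselian and $R$ is regular. For $q\ge2$ this group is zero by
Proposition~\ref{cd}. For $q=0$ it is $\nu(n)(R)$ by Proposition~\ref{etale}(3).

For $q=1$ it embeds in $H^1_\et(\PP^1_R,\nu(n))$. Its image dies on the zero section,
since $H^1(\Spa(R,R^+),\nu(n))=0$. By Proposition~\ref{etale}(3), cup product with $h$
identifies $\nu(n-1)(R)$ with the group of \'etale classes that die on the zero
section. All these products are defined on $\mP$, so
$H^1(\mP,\nu(n))\cong\nu(n-1)(R)$.
\end{proof}

\section{The Gysin morphism and purity}

\subsection{Vanishing on the complement of a divisor}

\begin{theorem}\label{vanishing}
Let $(A,A^+)$ be strongly henselian, with $(A,\mm)$ regular, and let
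$f\in\mm\setminus\mm^2$. Then
\[
H^q(\Spa(A[1/f],A^+),\nu(n))=0\qquad\text{for all }q>0.
\]
\end{theorem}

\begin{proof}
Put $K=A/\mm$ and $V=A^+/\mm$. Call $A$ \emph{geometric} if it is ind-\'etale over a
smooth $\F_p$-algebra. In Steps 1--4 we treat geometric $A$, by induction on
$d=\dim A$.

\smallskip\noindent
\textbf{Step 1: Dimension one.}
Here $A$ is a discrete valuation ring with fraction field $A[1/f]$, and $A^+$ is the
ring of the composite valuation on that field. As $A^+$ is strictly henselian, the
pair $(A[1/f],A^+)$ is strongly henselian. Apply Proposition~\ref{found}(1).

\smallskip\noindent
\textbf{Step 2: Passage to a projective line.}
Let $d\ge2$, and choose regular parameters $x_1=f,x_2,\dots,x_d$. They come from
regular parameters of a local ring $A_0$ of a smooth $\F_p$-scheme, with $A_0\to A$
local and ind-\'etale. Lift a separating transcendence basis of the residue field of
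$A_0$ to a family $t$ in $A_0$. Then $A_0$ is essentially \'etale over
$\F_p(t)[x_1,\dots,x_d]$. Hensel's lemma embeds $K$ in $A$ over $\F_p(t)$, and $A$
becomes the henselization of $K[x_1,\dots,x_d]$ at the origin.

Let $B$ be the henselization of $K[x_1,\dots,x_{d-1}]$ at the origin, and let $B^+$ be
the preimage of $V$. The pair $(B,B^+)$ is strongly henselian, $B$ is geometric, and
$f\in B$. Take $x_d$ as the coordinate of $\PP^1_B$, and put
\[
j:\mP'=\Spa(\PP^1_{B[1/f]},B^+)\longrightarrow\mP=\Spa(\PP^1_B,B^+),
\qquad G=R^qj_*\nu(n).
\]
The points of $\mP$ supported at the origin of the closed fibre $\PP^1_K$ form the
closed subspace $O=\Spa(K,V)$. Its closed point $o$ has strong henselization $(A,A^+)$
in $\mP$. By \eqref{stalk}, we have to prove that $G_o=0$.

\smallskip\noindent
\textbf{Step 3: The map $H^q(\mP',\nu(n))\to G_o$ is surjective.}
Consider a point of $\mP$ whose support is a proper generization of the origin. Its
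strong henselization is geometric of dimension less than $d$. In this ring $f$ is a
unit or a regular parameter, because $\PP^1_{B/f}$ is regular. So the stalk of $G$ at
this point is zero, by Proposition~\ref{found}(1) or by induction. Hence $G$ pulls
back to zero on $\Spa(\Spec A\setminus\{\mm\},A^+)$.

Let $g$ be the inclusion of $\mP\setminus O$. By \eqref{stalk}, we have just shown
that $(g_*g^*G)_o=0$. The subsheaf $G'=\ker(G\to g_*g^*G)$ therefore has $G'_o=G_o$.
It is supported on $O$, and $(K,V)$ is strongly henselian, so $G'(\mP)=G'_o$. Thus
$G(\mP)\to G_o$ is surjective.

By Proposition~\ref{cd}, the Leray spectral sequence of $j$ has only the columns $0$
and $1$. So its edge map $H^q(\mP',\nu(n))\to G(\mP)$ is surjective as well.

\smallskip\noindent
\textbf{Step 4: The same map is zero.}
By induction, $H^q(\Spa(B[1/f],B^+),\nu(n))=0$. Proposition~\ref{pbf} then shows that
every class in $H^q(\mP',\nu(n))$ is a multiple of $h$. But $h$ vanishes on the open
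neighbourhood $\Spa(\A^1_B,B^+)$ of $o$. Hence $G_o=0$.

\smallskip\noindent
\textbf{Step 5: Arbitrary regular rings.}
Write $A=\colim A_\lambda$ as in Lemma~\ref{popescu}, and let $A_\lambda^+$ be the
preimage of $A^+$. By continuity, a given class comes from some
$\Spa(A_\lambda[1/T],A_\lambda^+)$. The map $(A_\lambda,A_\lambda^+)\to(A,A^+)$ factors
through the strong henselization at the image of the closed point. That ring is
geometric and has $T$ as a regular parameter, so the class is zero.
\end{proof}

\subsection{Purity for divisors}
From now on we work on any one of the sites in Theorem~\ref{main}.

\begin{proposition}\label{divisor}
Let $(X,Z)$ be a regular pair of codimension one, with complement $j:U\to X$. Then
$R^qj_*\nu_U(n)=0$ for $q>0$, and the inverse of the residue map defines an
isomorphism
\[
\Gys:\nu_Z(n-1)[-1]\xrightarrow{\ \sim\ }Ri^!\nu_X(n).
\]
\end{proposition}

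\begin{proof}
On the strongly \'etale site, the vanishing follows from \eqref{stalk} and
Theorem~\ref{vanishing}. The same argument applies to the adic tame site, by
Proposition~\ref{found}(3), since tame henselizations are strongly henselian.

For $(X/S)_t$, let $X'$ be affine and \'etale over $X$. Then $U'=U\times_XX'$ is affine
too. Consider the natural map
\[
H^q_t(X'/S,j_*\nu(n))\longrightarrow H^q_t(U'/S,\nu(n)).
\]
Proposition~\ref{found}(5), or Proposition~\ref{nonaffine} if $S$ is not affine,
identifies it with its adic counterpart. That map is bijective, by the vanishing just
proved, applied to $X'$. Now sheafify in $X'$. For $q>0$ the left side becomes zero and
the right side becomes $R^qj_*\nu(n)$.

In each case it follows that $i_*Ri^!\nu_X(n)[1]$ is the cone of
$\nu_X(n)\to j_*\nu_U(n)$. By \eqref{residue}, this cone is $i_*\nu_Z(n-1)$.
\end{proof}

For a function $f$ on $X$, let $c(f)\in H^1_{V(f)}(X,\nu(1))$ be the boundary of
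$\dlog[f]$. If $Z=V(f)$ is a regular divisor, then
\begin{equation}\label{cup}
\Gys\circ(\text{restriction to }Z)=c(f)\cup(-)
\end{equation}
as morphisms $i^*\nu_X(n-1)[-1]\to Ri^!\nu_X(n)$ in the derived category. Indeed, both
complexes are concentrated in degree one, and in that degree \eqref{cup} is the formula
for $\partial$ in Proposition~\ref{etale}(2).

\subsection{Purity in any codimension}

\begin{proof}[Proof of Theorem~\ref{main}]
Zariski-locally, the ideal of $Z$ has $r$ generators $f_1,\dots,f_r$. They define a map
\[
\gamma_f:i^*\nu_X(n-r)\to R^ri^!\nu_X(n),\qquad
\omega\mapsto c(f_1)\cup\dots\cup c(f_r)\cup\omega .
\]
We prove three assertions:
\begin{enumerate}
\item[(i)] $R^qi^!\nu_X(n)=0$ for $q\ne r$;
\item[(ii)] $\gamma_f$ induces an isomorphism from the quotient $\nu_Z(n-r)$ of its
source;
\item[(iii)] $\gamma_f$ does not depend on the generators.
\end{enumerate}
The local isomorphisms of sheaves in (ii) then glue, and the theorem follows from (i).

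All three assertions concern stalks. By continuity, we may assume that $X$ is local.
Then each $Z_s=V(f_1,\dots,f_s)$ is regular. Composing the isomorphisms of
Proposition~\ref{divisor} along the chain $Z=Z_r\subset\dots\subset Z_0=X$ gives
\[
\Phi:\nu_Z(n-r)[-r]\xrightarrow{\ \sim\ }Ri^!\nu_X(n).
\]
This proves (i). Next apply \eqref{cup}, for $Z_1\subset X$, to the class
$c(f_2)\cup\dots\cup c(f_r)\cup\omega$. Induction on $r$ shows that
$\Phi(\omega|_Z)=\gamma_f(\omega)$, up to a sign independent of $f$ and $\omega$. This
proves (ii).

It also shows that $\gamma_f$ depends only on the chain $(Z_s)$. So $\gamma_f$ is
unchanged when an invertible lower triangular matrix is applied to $(f_1,\dots,f_r)$.
It is unchanged by permutations as well: when $c(f_s)$ and $c(f_{s+1})$ are exchanged,
the sign from the cohomological degree cancels the sign from the degree of the forms.
Over a local ring, two minimal generating systems differ by an element of
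$\mathrm{GL}_r$, and this group is generated by lower triangular matrices and
permutation matrices. This proves (iii).
\end{proof}

\appendix
\section{Bases that are not affine}

We extend the comparison of the two tame sites beyond affine bases, and then show that
separatedness is needed in Theorem~\ref{main}(b).

\begin{proposition}\label{nonaffine}
Let $S$ be quasi-compact and separated, $X$ an affine $S$-scheme, and $F$ an \'etale
sheaf on $X$. Then $H^q_t(X/S,F)\cong H^q(\Spa(X,S)_t,F)$.
\end{proposition}

\begin{proof}
Consider $a:(X/S)_t\to(X/\F_p)_t$ and $b:\Spa(X,S)_t\to\Spa(X,\F_p)_t$. By
Proposition~\ref{found}(5) over $\F_p$, it suffices to show that $u^*Ra_*F\to Rb_*F$ is
an isomorphism. Let $(A,A^+)$ be a tame henselization of $\Spa(X,\F_p)$, and put
$K=A/\mm$ and $V=A^+/\mm$. On the corresponding stalks our map is
\begin{equation}\label{stalkmap}
H^q_t(A/S,F)\longrightarrow H^q(\Spa(A,S\times\Spec A^+)_t,F).
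\end{equation}
The rings between $V$ and $K$ are totally ordered, and $S$ has a finite affine cover.
So among these rings there is a smallest one, $V_1$, with a centre on $S$. Let
$A_1^+\subset A$ be its preimage.

Let $w$ be an $S$-valuation on $\Spec A$ with $|\mm|_w\le1$. Then
$\{x\in A:|x|_w\le1\}$ is the preimage of a valuation ring $V_w$ of $K$, and $w$
specializes to $V_w$. We claim that $V_w$ has a centre on $S$. This is clear if
$V_w=K$. Otherwise the map from $A$ to the valuation ring $\mO'=A\cdot\mO_w$ is local,
and the valuation induced by $w$ on the residue field of $\mO'$ extends $V_w$. The two
maps $\Spec\mO'\to S$, through $A$ and through $\mO_w$, agree because $S$ is separated.
So the centre of $w$ is a centre of $V_w$.

In particular $V_w\supset V_1$ if $|A^+|_w\le1$. The adic space in \eqref{stalkmap} is
therefore $\Spa(A,A_1^+)$, and the target of \eqref{stalkmap} is $H^q_t(A/A_1^+,F)$ by
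Proposition~\ref{found}(5).

Let $\tilde A$ be the tame henselization of $A$ at $V_1$. It is a union of finite
\'etale Galois extensions $A'/A$, and its tame coverings split over both bases. We show
that each $A'$ is tame at every $S$-valuation $w$ on $\Spec A$. By continuity and the
Hochschild--Serre spectral sequence, both sides of \eqref{stalkmap} are then
$H^q(\Gal(\tilde A/A),F(\tilde A))$.

Suppose first that $|x|_w>1$ for some $x\in\mm$. Write $A'=A[T]/(g)$ with $g$ monic of
degree $N$, and let $c$ be a coefficient of $g$ of largest absolute value. As $A$ is
henselian, $g+xcT^{N-1}$ defines the same algebra. Its coefficient of $T^{N-1}$ is
strictly larger than all the others, so it has a root in the henselization at $w$.
Hence $A'$ splits at $w$.

Now suppose that $|\mm|_w\le1$. The tame locus is open \cite[Corollary 4.4]{Hub21}, so
it suffices to show that the residue extension $K'/K$ is tame at $V_w$. The ring
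$V_2=V\cdot V_w$ has a centre on $S$. It thus contains $V_1$, and $K'/K$ is tame at
$V_2$. It is even unramified there, since the absolute Galois group of $K$ is pro-$p$.
If $V_2=V_w$ we are done. If $V_2=V$, then $V_1=V$ and $K'=K$. In the remaining case,
let $L$ be the henselization of $K$ at $V_w$. The residue field of $L$ at $V_2$ carries
two independent nontrivial henselian valuations. It is therefore separably closed, by
F.~K.~Schmidt's theorem \cite[Theorem 4.4.1]{EP}. Hence $K'$ embeds in $L$.
\end{proof}

\begin{example}\label{counter}
Let $k=\overline{\F}_p$ with $p$ odd, and let $m=1$. Let
$\Lambda\subset\A^1_k\setminus\{0,1\}$ be the ordinary locus of the Legendre family. In
$X=\A^3\times\Lambda$, consider the cone $Y$ with equation $y^2z=x(x-z)(x-\lambda z)$.
Let $S$ be obtained by gluing $X$ and $\PP^4_k$ along $X\setminus Y$. Outside $Y$, the
$S$-valuations on $X$ are all $k$-valuations. On $Y$, they are those with a centre on
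$X$. We show that the conclusion of Theorem~\ref{main}(b) fails for some regular pair
over $S$.

Let $A$ be the strict henselization of $X$ at the generic point of $0\times\Lambda$. It
contains $K=k(\lambda)^{\mathrm{sep}}$. Put $W=\Spec A[1/z]$ and $D=W\times_XY$. Suppose
that purity holds over $S$ for the regular pairs $(X,V(z))$ and $(W,D)$. The first gives
$H^2_t(W/S,\nu(1))=0$. The second then shows that the residue map
\[
H^1_t((W\setminus D)/S,\nu(1))\to H^1_t(D/S,\Z/p)
\]
is surjective. Its source does not change when $S$ is replaced by $k$. By purity over
$k$, the map therefore factors through $H^1_t(D/k,\Z/p)$. So every $\Z/p$-cover of $D$
that is tame over $S$ is tame over $k$.

Now let $E/K$ be the Legendre curve, and pull back the Verschiebung $E^{(p)}\to E$ along
the projection $D\to E$. This $\Z/p$-cover is unramified at all valuations centred on
$X$, because the Verschiebung is \'etale on the proper family over $\Lambda$. On the
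other hand, choose a place of $K$ of supersingular reduction. At the valuation of $K(E)$
defined by the special fibre, the Verschiebung has an inseparable residue extension.
Compose this valuation with the order of vanishing at the vertex of the cone, whose
residue field is $K(E)$. We obtain a $k$-valuation on $D$ at which the cover is wild, a
contradiction.
\end{example}

\end{document}
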